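\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}

\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\M{\mathbb{M}}
\newcommand\OO{\mathcal{O}}
\newcommand\A{\mathfrak{A}}
\newcommand\D{\mathfrak{D}}
\newcommand\End{\mathrm{End}}
\newcommand\PGL{\mathrm{PGL}}

\title{Computing quotient graphs over the projective line by counting sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arenas-Carmona found a recurrence that computes, at every place of a rational function field, the weighted quotient of the Bruhat-Tits tree that classifies maximal orders in the $2\times2$ matrix algebra. We deduce this recurrence from a double count of global sections and the binomial theorem. The proof uses no reciprocity law, no description of the cusps and no vertex stabilizers. The same count gives all the weights in closed form.
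\end{abstract}

\section{Introduction}\label{intro}

Quotients of Bruhat-Tits trees have been a basic tool in the study of arithmetic groups over function fields since the work of J.-P. Serre, who drew these graphs for the places of degree at most $4$ on the projective line \cite[\S II.2.4]{trees}. O. Lorscheid computed weighted versions of them up to degree $5$ \cite[App.~A]{lorscheid}. L. Arenas-Carmona settled all degrees by means of a recurrence \cite{arenas}. Later, R. K\"ohl, B. M\"uhlherr and K. Struyve obtained the graphs by enumerating double cosets of polynomial matrices \cite{kms}, while R. Alvarenga and L. Mo\c{c}o used Hall algebras to study the weights in arbitrary rank \cite{hall}. The purpose of this note is to give a short proof of the recurrence.

Let $X$ be a smooth projective curve whose field of constants $\F$ has $p$ elements, where $p$ is any prime power. Let $K$ be its function field, and let $\A$ be a quaternion $K$-algebra. If $\A$ splits at a place $P$, the maximal orders of the completion $\A_P$ are the vertices of the Bruhat-Tits tree $T_P$. We call two maximal $X$-orders in $\A$ \emph{$P$-neighbors} if their completions are adjacent in $T_P$ at $P$ and equal at all other places. Following \cite{arenas}, we write $N_P(\D,\D')$ for the number of $P$-neighbors of $\D$ that are isomorphic, or equivalently conjugate, to $\D'$. These numbers are the weights of the classifying graph $C_P$, a union of quotients of $T_P$ with one vertex for each isomorphism class of maximal orders.

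When $X=\PP^1$ and $\A=\M_2(K)$, these classes are represented by the orders $\D_n=\End\big(\OO(n)\oplus\OO\big)$ for $n\geq0$ (\S\ref{lattices}). The weights then form a matrix
$$N_P=\big(N_P(\D_n,\D_m)\big)_{n,m\geq0}$$
with finitely many non-zero entries in each row. The main result of \cite{arenas} is the following.\footnote{We use the numbering of the arXiv version of July 2012. The matrices displayed there are the transposes of ours, which does not affect the statement.}

\begin{thm}[{\cite[Th.~5]{arenas}}]\label{main}
Let $X=\PP^1$ and $\A=\M_2(K)$. All places $P$ of degree $d$ have the same matrix $N_P=N_d$. If $N_0$ denotes the identity matrix, then for every $d\geq1$ we have
\begin{equation}\label{rec}
N_d=N_1^d-\sum_{i=1}^{\lfloor d/2\rfloor}\binom di p^iN_{d-2i}.
\end{equation}
\end{thm}

The original proof starts from a reciprocity law, valid for every $X$ and $\A$:

\begin{thm}[{\cite[Th.~4]{arenas}}]\label{reciprocity}
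Let $P$ and $Q$ be places splitting $\A$, and let $\D$ and $\D''$ be maximal $X$-orders. Then, with $\D'$ running over the isomorphism classes of maximal orders,
$$\sum_{\D'}N_P(\D,\D')N_Q(\D',\D'')=\sum_{\D'}N_Q(\D,\D')N_P(\D',\D'').$$
\end{thm}

That proof has three further ingredients. The weights along the cusps, found from the action of the vertex stabilizers, show that the two sides of (\ref{rec}) differ in only finitely many entries. The matrix $N_1$ is computed explicitly. Finally, no non-zero finitely supported matrix commutes with $N_1$. This strategy has been extended to other orders in \cite{godoy}.

Our proof of Theorem \ref{main}, given in \S\ref{sections}, needs none of these ingredients, nor Theorem \ref{reciprocity}. Counting the non-zero sections of the bundles of degree $k$ gives a column vector $\theta_k$, and one double count shows that
\begin{equation}\label{shift}
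N_P\theta_k=\theta_{k+d}+p^d\theta_{k-d},\qquad d=\deg P.
\end{equation}
These equations determine $N_P$, and they turn (\ref{rec}) into the binomial theorem.

The double count is borrowed from the classical proof that Eisenstein series are Hecke eigenfunctions \cite[\S VII.5.5]{course}. Indeed, the $\theta_k$ are the coefficients of an Eisenstein series, up to a zeta factor. It is also known that pseudo-Eisenstein series exhaust the finitely supported functions in this setting (see \cite[\S7.3.6]{ko}), so Theorem \ref{main} could be extracted from the spectral theory. Our contribution is to observe that the finite count already suffices, with no series and no enumeration of subbundles.

The rest of the note is not needed for Theorem \ref{main}. In \S\ref{two} we prove Theorem \ref{reciprocity} in full generality. The argument there is the usual reason why Hecke operators at different places commute (cf.\ \cite[\S2]{lorscheid}), and we claim no novelty for it. In \S\ref{edges} we solve (\ref{shift}) and recover the numbers of edges found in \cite{kms}. To state the solution, let $[S]$ be $1$ if the condition $S$ holds and $0$ otherwise.

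\begin{thm}\label{closed}
Set $c_0=p+1$, and $c_m=1$ for $m\geq1$. The entry $N_d(n,m)$ of $N_d$, for $d\geq1$, vanishes unless $n+m\equiv d\pmod 2$, in which case
\begin{align*}
c_mN_d(n,m)={}&[m=n+d]+p^d[n=m+d]\\
&+p^{d-m+1}[n+m=d]+p^{d-m-1}(p^2-1)[n+m<d].
\end{align*}
\end{thm}

\section{Orders and lattices}\label{lattices}

This section recalls the standard dictionary behind the definition of the matrix $N_P$. An $X$-lattice in a finite dimensional $K$-vector space is a locally free subsheaf of full rank of the corresponding constant sheaf, and an $X$-order is a lattice in $\A$ that is a sheaf of subrings. A lattice is determined by its completions, and these can be altered freely at finitely many places. Its global sections are the vectors that lie in every completion. We use two classical facts.

\begin{enumerate}
\item[(A)] Every maximal order in $\M_2(K_P)$ has the form $\End(\Lambda)$, for a lattice $\Lambda\subseteq K_P^2$ that is unique up to scalars. Its neighbors in $T_P$ are listed, without repetition, by the orders $\End(\Lambda')$ with $\pi_P\Lambda\subsetneq\Lambda'\subsetneq\Lambda$, where $\pi_P$ is a uniformizer \cite[\S II.2]{vigneras}, \cite[\S II.1.1]{trees}.
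\item[(B)] Every vector bundle of rank two on $\PP^1$ is isomorphic to $\OO(a)\oplus\OO(b)$ for unique integers $a\geq b$. This is the Grothendieck-Birkhoff Theorem; see \cite{hm} for an elementary proof over any field.
\end{enumerate}

Assume $X=\PP^1$ and $\A=\M_2(K)$. We say that a lattice $E\cong\OO(a)\oplus\OO(b)$ in $K^2$ has \emph{degree} $a+b$ and \emph{type} $|a-b|$. A lattice of degree $k$ and type $n$ exists precisely when $k\equiv n\pmod2$, and it is unique up to isomorphism.

By (A), applied at each place, every maximal $X$-order has the form $\End(E)$, and it determines $E$ up to a twist $E(B)$ by a divisor $B$. Such a twist adds $\deg B$ to both $a$ and $b$. Conjugating the order amounts to replacing $E$ by an isomorphic lattice. Hence $\End(E)\cong\D_n$ if and only if $E$ has type $n$.

Now let $P$ be a place of degree $d$. The fiber $E_P/\pi_PE_P$ is a plane over the residue field $\F(P)$, so it contains $p^d+1$ lines through the origin. For each such line $\ell$, let $E^\ell\subset E$ be the sheaf of sections whose value at $P$ lies in $\ell$. Then $\deg E^\ell=\deg E-d$. By (A), the orders $\End(E^\ell)$ are the $P$-neighbors of $\End(E)$, each listed once.

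\section{Global sections of neighbors}\label{sections}

We keep the preceding notation. Let $s(E)$ be the number of non-zero global sections of $E$. For $k\in\Z$, define the column vector $\theta_k=\big(\theta_k(n)\big)_{n\geq0}$ by
$$\theta_k(n)=s(E),\qquad E\textnormal{ of degree }k\textnormal{ and type }n,$$
with $\theta_k(n)=0$ when $k\not\equiv n\pmod 2$.

\begin{prop}\label{count}
If $\deg P=d$, then $N_P\theta_k=\theta_{k+d}+p^d\theta_{k-d}$ for all $k\in\Z$.
\end{prop}

\begin{proof}
A global section of $E$ that does not vanish at $P$ belongs to exactly one $E^\ell$. A section that vanishes at $P$, i.e., a section of $E(-P)$, belongs to all $p^d+1$ of them. Therefore
$$\sum_\ell s(E^\ell)=s(E)+p^ds\big(E(-P)\big).$$
If $n\equiv k+d\pmod2$, take $E$ of degree $k+d$ and type $n$. Every $E^\ell$ has degree $k$, while $E(-P)$ has degree $k-d$ and type $n$. So the displayed identity is the $n$-th coordinate of the claim. For the other values of $n$, take $E$ of degree $k+d+1$ and type $n$. The type of every $E^\ell$ then has the parity of $k+1$, and both sides of the claim have $n$-th coordinate $0$.
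\end{proof}

\begin{prop}\label{separate}
If $R$ is a matrix with finitely supported rows and $R\theta_k=0$ for all $k$, then $R=0$.
\end{prop}

\begin{proof}
A lattice of degree $-m$ and type $n$ is a sum of line bundles of degrees $(-m\pm n)/2$, so it has a non-zero section if and only if $n\geq m$. Hence, if some row $r$ of $R$ has a last non-zero entry $r_m$, then $r\theta_{-m}=r_m\theta_{-m}(m)\neq0$.
\end{proof}

\paragraph{Proof of Theorem \ref{main}.}
If $\deg P=\deg Q$, then $N_P-N_Q$ annihilates every $\theta_k$ by Proposition \ref{count}, so $N_P=N_Q$ by Proposition \ref{separate}. As there are places of every positive degree, this defines all the matrices $N_d$. Iterating the relation $N_1\theta_k=\theta_{k+1}+p\theta_{k-1}$ gives
$$N_1^d\theta_k=\sum_{i=0}^d\binom di p^i\theta_{k+d-2i}.$$
For $i<d/2$, the terms with indices $i$ and $d-i$ add up to
$$\binom di p^i\Big(\theta_{k+(d-2i)}+p^{d-2i}\theta_{k-(d-2i)}\Big)=\binom di p^iN_{d-2i}\theta_k.$$
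If $d$ is even, the remaining term is $\binom d{d/2}p^{d/2}N_0\theta_k$. By Proposition \ref{separate}, it follows that $N_1^d=\sum_{i=0}^{\lfloor d/2\rfloor}\binom di p^iN_{d-2i}$, which is (\ref{rec}).\qed

\section{Neighbors at two places}\label{two}

In this section only, $X$ and $\A$ are arbitrary.

\paragraph{Proof of Theorem \ref{reciprocity}.}
We may assume $P\neq Q$. Since conjugation preserves neighbors, the left hand side counts the pairs $(\mathfrak{E},\mathfrak{F})$ where $\mathfrak{E}$ is a $P$-neighbor of $\D$, and $\mathfrak{F}\cong\D''$ is a $Q$-neighbor of $\mathfrak{E}$. The order $\mathfrak{E}$ is determined by $\mathfrak{F}$, as it agrees with $\mathfrak{F}$ at $P$ and with $\D$ elsewhere. Thus we are counting the maximal orders $\mathfrak{F}\cong\D''$ whose completions are adjacent to those of $\D$ at both $P$ and $Q$, and equal to those of $\D$ at all other places. This description is symmetric in $P$ and $Q$.\qed

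\section{Weights and edges}\label{edges}

We return to the setting of \S\ref{sections}. To read off a column of $N_d$, it suffices to write the corresponding coordinate vector in terms of the $\theta_k$.

\paragraph{Proof of Theorem \ref{closed}.}
Set $w_k=\big(\theta_k-(p+1)\theta_{k-2}+p\theta_{k-4}\big)/(p-1)$, so that $w_k(n)=0$ unless $k\equiv n\pmod2$. Assume this congruence. The global sections of $\OO(a)$ form a space of dimension $\max(0,a+1)$, whence
$$1+\theta_k(n)=\begin{cases}
1&\textnormal{if }k\leq-n-2,\\
p^{(k+n)/2+1}&\textnormal{if }-n-2\leq k\leq n-2,\\
p^{k+2}&\textnormal{if }k\geq n-2.
\end{cases}$$
The combination defining $w_k$ kills the sequences $k\mapsto1$ and $k\mapsto p^{k/2}$. Hence $w_k(n)=0$ for $k<-n$ and for $-n<k<n$. Substituting in the remaining cases, we get
$$w_k(n)=[k=-n]+p^{k+1}[k=n]+p^{k-1}(p^2-1)[k>n],$$
where the first two terms both contribute if $k=n=0$. In particular, for $m\geq0$, the vector $w_{-m}$ is $c_m$ times the $m$-th coordinate vector. By Proposition \ref{count} and linearity, $N_dw_{-m}=w_{d-m}+p^dw_{-d-m}$. The $n$-th coordinate of this identity is the stated formula.\qed

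\medskip

Let $M_d(n,m)$ be the number of oriented edges from $\D_n$ to $\D_m$ in $C_P$. This is the number of orbits of the stabilizer $G_n\subseteq\PGL_2(K)$ of $\D_n$ on the $P$-neighbors of $\D_n$ that are isomorphic to $\D_m$. Dividing by the sizes of the orbits, as in \cite[\S6]{arenas}, gives the multiplicities in the Main Theorem of \cite{kms}.

\begin{cor}\label{mult}
We have $M_d(n,m)=1$ if $|n-m|=d$ or $n+m=d$. If $j=d-n-m-2$ is even and non-negative, then
$$M_d(n,m)=\begin{cases}
(p+1)p^j&\textnormal{if }n,m>0,\\
p^j&\textnormal{if exactly one of }n,m\textnormal{ is }0,\\
(p^j+p)/(p+1)&\textnormal{if }n=m=0.
\end{cases}$$
In all other cases $M_d(n,m)=0$.
\end{cor}

\begin{proof}
Let $E=\OO(n)\oplus\OO$. A matrix $g$ normalizing $\End(E)$ satisfies $gE=E(B)$, where $B$ has degree $0$ and is therefore principal. Hence $G_n=\mathrm{Aut}(E)/\F^*$. Identify the lines in the fiber at $P$ with $\F(P)\cup\{\infty\}$, where $\infty$ is the fiber of $\OO(n)$ and $0$ is the fiber of $\OO$.

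If $n>0$, then $G_n$ acts by the maps $x\mapsto\alpha x+\beta$ with $\alpha\in\F^*$ and $\beta\in W$. Here $W$ is the $\F$-space of values at $P$ of global sections of $\OO(n)$, and it has $p^{\min(n+1,d)}$ elements. The orbits $\{\infty\}$ and $W$ give neighbors of types $n+d$ and $|n-d|$, and by Theorem \ref{closed} they account for all neighbors of these types. Any other orbit has the form $\F^*x+W$ with $x\notin W$, so it has $(p-1)p^{n+1}$ elements. It remains to divide $N_d(n,m)$ by this number.

If $n=0$, then $G_0=\PGL_2(\F)$. The orbit $\PP^1(\F)$ accounts for the $p+1$ neighbors of type $d$. When $d$ is even, the $p(p-1)$ elements of degree $2$ over $\F$ form a second orbit. Elements of higher degree have trivial stabilizer, so all other orbits have $p(p^2-1)$ elements. This number divides $N_d(0,m)$ for $0<m<d$, which forces the second orbit to have type $0$. The formulas follow again by division.
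\end{proof}

\section{Examples}

\begin{ex}
The matrix $N_1$ was not used as an input above. Theorem \ref{closed} returns it:
$$N_1=\begin{pmatrix}
0&p+1&0&0&\cdots\\
p&0&1&0&\cdots\\
0&p&0&1&\cdots\\
\vdots&\vdots&\vdots&\vdots&\ddots
\end{pmatrix}.$$
Theorem \ref{main} gives $N_2=N_1^2-2pN_0$, $N_3=N_1^3-3pN_1$ and $N_4=N_1^4-4pN_1^2+2p^2N_0$.
\end{ex}

\begin{ex}
At a place of degree $5$, the order $\D_0$ has $p^5-p^3$ neighbors isomorphic to $\D_1$, $p^3-p$ isomorphic to $\D_3$, and $p+1$ isomorphic to $\D_5$, for a total of $p^5+1$. By Corollary \ref{mult}, the only multiple edges are given by $M_5(0,1)=p^2$ and $M_5(1,2)=p+1$. This agrees with \cite[Ex.~8.1]{arenas}.
\end{ex}

\end{document}
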